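# Moments, intermittency and a Berry–Esseen phase transition for Anderson models with time-independent Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Skorohod solutions of the parabolic and hyperbolic Anderson models driven by time-independent Lévy noise. Using a substitute for hypercontractivity on the Poisson space, we determine which moments are finite and find their exact large-time asymptotics. We also prove the Berry–Esseen rate $R^{-d/2}$ for spatial averages under a third-moment condition. The heat equation with Lévy white noise has a transition with no Gaussian counterpart. Its moments of order $p>3$ are always infinite, and its third moment blows up at the time $t_c=\pi\sqrt{3/(8m_3)}$. The Kolmogorov distance in the central limit theorem is $O(R^{-1/2})$ before $t_c$, and equals $R^{-1/2+(2\log(t/t_c)+o(1))/\log\log R}$ afterwards.

## 1. Introduction

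### 1.1 The model

Let $N$ be a Poisson random measure on $\mathbb X=\mathbb R^d\times(\mathbb R\setminus\{0\})$ with intensity $\mu=dy\,\nu(dz)$. Write $\widehat N=N-\mu$, and let $I_n$ be the multiple integrals with respect to $\widehat N$. Put $m_p=\int|z|^p\nu(dz)$ and assume $0<m_2<\infty$. Let $\kappa\ge0$ be a nonzero function, or let $d=1$ and $\kappa=\delta_0$ (white noise). The noise is $X(f)=\int (f*\kappa)(y)\,z\,\widehat N(dy,dz)$. We consider
$$\partial_t^r u=\tfrac r2\Delta u+u\,\dot X(x),\qquad u(0,\cdot)=1 .$$
The case $r=1$ is the heat equation. The case $r=2$ is the wave equation, for which we take $d\le2$ and $\partial_tu(0,\cdot)=0$.

Let $G_t\geq 0$ be the fundamental solution. With $x_0=0$ and $\Phi_0=1$, set
$$f_n(t;x_1,\dots,x_n)=\int_{s_i>0,\ \sum s_i<t}\ \prod_{i=1}^nG_{s_i}(x_i-x_{i-1})\,ds,$$
$$\Phi_n(t;y)=\sum_{\pi\in S_n}\big(f_n(t;\cdot)*\kappa^{\otimes n}\big)(y_{\pi(1)},\dots,y_{\pi(n)}).$$
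The Skorohod solution [BW, BG] is
$$u(t,x)=\sum_{n\ge0}\frac{I_n(\varphi_n)}{n!},\qquad \varphi_n=z_1\cdots z_n\,\Phi_n(t;y_1-x,\dots,y_n-x).\tag{1.1}$$
Its law does not depend on $x$. Put
$$F_R=\int_{|x|\le R}(u(t,x)-1)\,dx,\qquad W_R=F_R/\|F_R\|_2 .$$
Let $d_K(W)$ be the Kolmogorov distance between $W$ and a standard normal variable $\mathcal N$.

### 1.2 Previous results

Balan and Wang [BW] proved that (1.1) converges in $L^2$ under Dalang's condition.

Balan and Garza [BG] proved $W_R\Rightarrow\mathcal N$, without a rate. They treat $d=1$ with $\kappa=\delta_0$ or $\kappa\in L^1$, and the wave equation in $d=2$ with $\kappa\in L^1\cap L^\infty$. Their proof uses $m_4<\infty$. They identify the main obstacle to a rate: without hypercontractivity or the Burkholder–Davis–Gundy inequality, there is no technique for bounding $p$-th moments of the solution and its Malliavin derivatives.

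Li and Milesis [LM, Theorem 1.2] obtained the rate $R^{1-p/2}$, $2<p\le3$, for the one-dimensional wave equation with white noise. Their theorem *assumes* $\mathbb E|u(t,0)|^p<\infty$, and its proof relies on finite-range dependence.

For time-independent Gaussian noise, exact moment asymptotics are known for the heat equation [C] and the wave equation [BCC]. Under Dalang's condition all moments are finite. For one-dimensional white noise, $\log\mathbb E|u|^p$ has order $t^3$ (heat) and $t^{3/2}$ (wave) for every $p\ge2$.

### 1.3 New results

Throughout, $q=p/(p-1)$. For the moments we consider two classes of kernels.

**(S)** *Scale-invariant kernels.* Either $d=1$, $\kappa=\delta_0$ and $\gamma=1$, or $\kappa=|x|^{-\gamma}$ with $\gamma=(d+\alpha)/2$ and $0<\alpha<\min(2,d)$. The latter gives the Riesz covariance $c|x|^{-\alpha}$. Put
$$\sigma_p=r\Big(1-\frac\gamma2+\frac d{2p}\Big),\qquad \rho_p=\sup_{0\ne g\in C_c^\infty}\frac{\|\kappa*g^2\|_p}{\|g\|_2^2+\frac r2\|\nabla g\|_2^2}.$$

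**(R)** *Regular kernels.* Here $\kappa\in L^2\cap L^p$. Put $\sigma_p=r$ and $\rho_p=\|\kappa\|_p$.

In both cases let $\delta_p=\sigma_p-1/q$ and $\theta_p=m_p^{1/p}\rho_p$.

**Theorem 1 (moments).** *Let $p>2$ and assume (S) or (R).*

1. *If $m_p=\infty$ or $\delta_p<0$, then $\mathbb E|u(t,x)|^p=\infty$ for every $t>0$.*
2. *If $m_p<\infty$ and $\delta_p=0$, then $\mathbb E|u(t,x)|^p$ is finite for $t<\sigma_p\theta_p^{-1/\sigma_p}$ and infinite for $t>\sigma_p\theta_p^{-1/\sigma_p}$.*
3. *If $m_p<\infty$ and $\delta_p>0$, then $\mathbb E|u(t,x)|^p<\infty$ for all $t$, and*
$$\lim_{t\to\infty}t^{-\sigma_p/\delta_p}\log\mathbb E|u(t,x)|^p=p\,\delta_p\big(\theta_p\,\sigma_p^{-\sigma_p}\big)^{1/\delta_p}\in(0,\infty).$$

In class (S), the critical exponent is $p=(d+2)/\gamma$ for the heat equation and $p=6/\alpha$ for the planar wave equation.

For white noise, the extremal functions in Sz.-Nagy's sharp Gagliardo–Nirenberg inequality [N] are dilates of $\operatorname{sech}^{1/(p-1)}$. Substituting them gives, with $\mathrm B$ the beta function,
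$$\rho_p=\frac1p\left(\frac{(p-1)\sqrt{2/r}}{\mathrm B(q,1/2)}\right)^{1/q}.$$
In particular $\rho_3^3=32/(27\pi^2)$ when $r=1$. So for white noise with $m_p<\infty$, Theorem 1 says:

- For the wave equation, $\log\mathbb E|u|^p\sim c_p\,t^{(p+1)/2}$ for every $p>2$.
- For the heat equation, $\log\mathbb E|u|^p\sim c'_p\,t^{(p+1)/(3-p)}$ for $2<p<3$. Moments of order $p>3$ are infinite, even for bounded jumps. The third moment blows up at
$$t_c=\pi\sqrt{\frac{3}{8m_3}}.$$

Unlike in the Gaussian case, the power of $t$ depends on $p$.

**Theorem 2 (Berry–Esseen bound).** *Let $t>0$, $2<p\le3$ and $m_p<\infty$. Assume one of the following:*

- *(a) $d=1$, and $\kappa=\delta_0$ or $\kappa\in L^1$;*
- *(b) $d=2$ and $\kappa\in L^1\cap L^p$;*
- *(c) $d\ge3$, $r=1$ and $\sum_{j\in\mathbb Z^d}\|\kappa\|_{L^p(j+[0,1)^d)}<\infty$.*

*In the single case $r=1$, $\kappa=\delta_0$, $p=3$, assume also $t<t_c$. Then*
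$$d_K(W_R)\le C R^{-d(p-2)/2}\qquad(R\ge1).$$

This is the classical rate for $R^d$ independent summands with $p$ moments. The theorem covers all the models of [BG]. The restriction on $t$ reflects a real change of behaviour.

**Theorem 3 (the rate after $t_c$).** *Let $r=1$, $\kappa=\delta_0$ and $m_3<\infty$. For every $t\ge t_c$,*
$$\lim_{R\to\infty}\frac{\log\log R}{\log R}\,\log\big(\sqrt R\,d_K(W_R)\big)=2\log\frac t{t_c}.$$
*The corresponding lower bound on the $\liminf$ holds for every $t>0$. In particular, the exponent $1/2$ cannot be improved for any $t$.*

The proofs use two general results. Theorem 4 is an $L^p$ inequality for Poisson chaos series. Theorem 7 is a Berry–Esseen bound for functions of independent variables that needs only $p\le3$ moments. The Malliavin derivative estimate missing in [BG] is (6.2). We do not decide whether the moment in Theorem 1(2) is finite at the critical time itself.

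## 2. A substitute for hypercontractivity

Hypercontractivity fails on the Poisson space. See [NPY] for a version restricted to monotone functionals, and [AK] for moment bounds in a fixed chaos. We need an inequality that loses only a factor $(1+\varepsilon)^n$ in the $n$-th chaos. Its form and its proof by tensorization are inspired by global hypercontractivity on finite product spaces [KLLM, KLM].

For a sequence $\varphi=(\varphi_n)_{n\ge0}$ of symmetric functions on $\mathbb X^n$, define
$$\mathfrak N(\varphi)^p=\sum_{k\ge0}\frac{b^k}{k!}\int_{\mathbb X^k}\Big(\sum_{j\ge0}\frac{a^j}{j!}\int_{\mathbb X^j}\varphi_{k+j}^2\,d\mu^j\Big)^{p/2}d\mu^k .$$
This is a mixed Lebesgue norm, so it is monotone in $|\varphi|$ and satisfies Minkowski's integral inequality. Also
$$\mathfrak N\big((g^{\otimes n})_n\big)=\exp\Big(\frac a2\|g\|_2^2+\frac bp\|g\|_p^p\Big).\tag{2.1}$$

**Theorem 4.** *For $p\ge2$ and $b>1$ there is $a=a(p,b)\ge1$ such that, whenever $\mathfrak N(\varphi)<\infty$,*
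$$\Big\|\sum_n I_n(\varphi_n)/n!\Big\|_p\le\mathfrak N(\varphi).$$
*For fixed $b$, one value of $a$ works for all $p\in[2,3]$.*

*Proof.* Since $a\geq1$, the term $k=0$ shows that the series converges in $L^2$.

*Step 1: one variable.* For $c,x$ in a real Hilbert space,
$$|c+x|^p\le|c|^p+p|c|^{p-2}\langle c,x\rangle+\tfrac{pa}2|c|^{p-2}|x|^2+b|x|^p .$$
To see this, take $|c|=1$ by homogeneity. Choose $M$ with $(1+s)^p+ps\le bs^p$ for $s\ge M$; this settles $|x|\ge M$. For $|x|\le M$, Taylor's formula gives the claim for any $a\ge(p-1)(1+M)^{p-2}$. These choices can be made uniformly for $p\in[2,3]$.

Since $s\mapsto s^{p/2}$ is convex, it follows that for a centered real random variable $\chi$,
$$\mathbb E|c+\chi c'|^p\le\big(|c|^2+a\,\mathbb E\chi^2\,|c'|^2\big)^{p/2}+b\,\mathbb E|\chi|^p\,|c'|^p.\tag{2.2}$$

*Step 2: tensorization.* Let $\chi_1,\dots,\chi_m$ be independent and centered. Put $a_i=a\mathbb E\chi_i^2$ and $b_i=b\mathbb E|\chi_i|^p$. We claim that, for coefficients $c_S$ in any Hilbert space,
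$$\mathbb E\Big|\sum_Sc_S\prod_{i\in S}\chi_i\Big|^p\le\sum_S\prod_{i\in S}b_i\,\Big(\sum_{T\cap S=\emptyset}|c_{S\cup T}|^2\prod_{i\in T}a_i\Big)^{p/2}.\tag{2.3}$$
Write the polynomial as $F_0+\chi_mF_1$, where $F_0,F_1$ do not involve $\chi_m$. By (2.2), the left side is at most
$$\mathbb E|(F_0,\sqrt{a_m}F_1)|^p+b_m\mathbb E|F_1|^p,$$
where the pair takes values in the direct sum of two copies of the space. Apply the induction hypothesis to both terms. The first gives the sets $S\not\ni m$, and the second gives the sets $S\ni m$.

*Step 3: Poisson limit.* Call $\varphi$ elementary if there are disjoint sets $A_1,\dots,A_m$ of finite measure such that each $\varphi_n$ is constant on products of the $A_i$, and vanishes when an argument is outside $\bigcup A_i$ or two arguments lie in the same $A_i$. The chaos series is then a multilinear polynomial in $\chi_i=\widehat N(A_i)$.

Subdivide the $A_i$ so that their measures tend to $0$. The random variable and its degree do not change, while $\mathbb E\chi_i^2=\mu(A_i)$ and $\mathbb E|\chi_i|^p=(1+o(1))\mu(A_i)$. So the right side of (2.3) tends to $\mathfrak N(\varphi)^p$.

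Now consider a finite sequence of bounded kernels supported on powers of a set of finite measure. It can be approximated in $L^p$ by elementary kernels on the same set, hence also in $\mathfrak N$ and in $L^2$. The inequality extends by Fatou's lemma. Truncation and Fatou's lemma give the general case. ∎

For $H\in L^2(\mu)$ let $\mathcal E(H)=\sum_nI_n(H^{\otimes n})/n!$. If $H$ is bounded and has support of finite measure, we have the standard formulas
$$\mathcal E(H)=e^{-\int H\,d\mu}\prod_{\xi\in N}(1+H(\xi)),\qquad \mathbb E|\mathcal E(H)|^s=\exp\int\big(|1+H|^s-1-sH\big)\,d\mu.\tag{2.4}$$
Comparing (2.1) with (2.4) for large $H$ shows that Theorem 4 is false for $b<1$ and $p>2$.

## 3. Brownian occupation fields

Let $B$ be a Brownian motion with generator $\frac r2\Delta$ started at $0$, with law $\mathbf P$ and expectation $\mathbf E$. Let $\tau$ be an independent exponential time of mean one. Put
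$$\ell_t(y)=\int_0^t\kappa(y-B_s)\,ds.$$
When $\kappa=\delta_0$ this is the local time $L_t(y)$.

**Lemma 5.** *For all $t,\lambda>0$, all $n$ and almost every $y$,*
$$\Phi_n(t;y)\le e^{\lambda t}\,\mathbf E\prod_i\ell_{\tau/\lambda^r}(y_i).\tag{3.1}$$
*Moreover, with $s=t$ if $r=1$, and with any $s>0$ if $r=2$,*
$$\Phi_n(t;y)\le C_{s,t}\,\mathbf E\prod_i\ell_s(y_i).\tag{3.2}$$
*The constant does not depend on $n$. For $r=1$, (3.2) is an equality with constant $1$.*

*Proof.* The last assertion is Kac's moment formula. For both equations, $\mathcal R_\lambda=\int_0^\infty e^{-\lambda s}G_s\,ds$ is the kernel of $(\lambda^r-\frac r2\Delta)^{-1}$, a link also used in [BCC]. We have $\int_0^\infty\lambda e^{-\lambda t}f_n\,dt=\prod_i\mathcal R_\lambda(x_i-x_{i-1})$, so Kac's formula gives
$$\int_0^\infty\lambda e^{-\lambda t}\Phi_n(t;y)\,dt=\mathbf E\prod_i\ell_{\tau/\lambda^r}(y_i).$$
Since $\Phi_n\geq0$ is nondecreasing in $t$, (3.1) follows.

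Let $r=2$. The variable $\sqrt{2\tau}\,|\mathcal N|$ is exponential with mean one. Uniqueness of Laplace transforms therefore gives the classical transmutation formula
$$\mathbf E\prod_i\ell_s(y_i)=\mathbb E\,\Phi_n(\sqrt{2s}\,|\mathcal N|;y).$$
Monotonicity gives (3.2) with $1/C_{s,t}=\mathbb P(\sqrt{2s}\,|\mathcal N|\ge t)$. ∎

For local times, estimates like the next one go back to Chen and Li [CL]. We give a direct proof using Maurey's empirical method.

**Lemma 6.** *Assume (S), $p\ge2$ and $\delta_p\ge0$. Then $\rho_p<\infty$, and $\mathbf E\exp(\theta\|\ell_\tau\|_p)<\infty$ whenever $0<\theta<1/\rho_p$.*

Note that $\delta_2>0$ always.

*Proof.* Since $0<\gamma-d/p<2$, the Hardy–Littlewood–Sobolev and Sobolev inequalities give $\rho_p<\infty$. Write $Y_t=\|\ell_t\|_p$.

*Step 1: $Y_1<\infty$ almost surely.* This is clear for local time. For Riesz kernels, $\kappa1_{\{|x|>1\}}\in L^p$, so only the part near the origin matters.

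Let $\kappa'\ge0$ have occupation field $\ell'$, and put $K=\sup_y\mathbf E\ell'_1(y)$. Kac's formula gives $\mathbf E\ell'_1(y)^n\le n!K^{n-1}\mathbf E\ell'_1(y)$. Using $x^p\le x+x^n$ for an integer $n\geq p$, we get
$$\mathbf E\|\ell_1'\|_p^p\le C_pK^{p-1}\|\kappa'\|_1 .$$
If $\gamma<2$, apply this to $\kappa1_{\{|x|\le1\}}$, for which $K<\infty$.

If $\gamma\ge2$, then $d\ge3$ and $r=1$. Apply the bound to the restriction of $\kappa$ to $\{2^{-j-1}<|x|\le2^{-j}\}$. Here $K\le C2^{j(\gamma-2)}$ and $\|\kappa'\|_1\le C2^{j(\gamma-d)}$, so the bound is $C2^{j(p\gamma-d-2p+2)}$. For $p=2$ the exponent is $j(\alpha-2)$. For $p>2$ it is at most $j(4-2p)$, because $\delta_p\ge0$ means $p\gamma\le d+2$. The $p$-th roots are summable over $j$.

*Step 2: $Y_1$ has all exponential moments.* The process $Y$ is nondecreasing, and it is continuous by dominated convergence. Its increment after a stopping time is bounded by an independent copy of $Y$. Hence $\mathbf P(Y_s\ge k)\le\mathbf P(Y_s\ge1)^k$ for integers $k$. Since $\mathbf P(Y_s\ge1)\to0$ as $s\to0$, any given exponential moment is finite for small $s$. Subadditivity extends this to all $s$.

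*Step 3: a net of polynomial size.* Write $\ell_{n+1}=\sum_{i=0}^nU_i(\cdot-B_i)$, where the $U_i$ are i.i.d. copies of $\ell_1$. Let $U$ be the sum over $1\le i\le n$.

Fix $\varepsilon>0$ and $\theta<\theta'<1/\rho_p$, and define $\theta''$ by $\theta/\theta'+\theta/\theta''=1$. By separability and dominated convergence, there is a measurable map $\Pi$ with finitely many values, all nonnegative functions in $L^p$, such that
$$\mathbf E\exp\big(2\theta''\|U_0-\Pi(U_0)\|_p\big)\le e^\varepsilon.$$
Put $e_n=\sum_{i=1}^n\|U_i-\Pi(U_i)\|_p$ and $\Omega_n=\{\max_{s\le n+1}|B_s|\le n^2\}$.

Let $\mathcal K_n$ be the set of translates of the values of $\Pi$ by vectors of length at most $n^2$. It is bounded in $L^p$ uniformly in $n$, and has an $\varepsilon$-net of size $O(n^{2d})$. Since $L^p$ has type 2, random sampling shows that every point of the convex hull of $\mathcal K_n$ is within $\varepsilon$ of an average of $m$ points of $\mathcal K_n$, with $m$ independent of $n$. So the convex hull has a $2\varepsilon$-net of polynomial size, consisting of nonnegative functions.

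Let $\mathcal H_n$ contain one norming functional $h\ge0$, $\|h\|_q\le1$, for each net point. On $\Omega_n$, the function $U$ is within $e_n+2\varepsilon n$ of $n$ times a net point. Therefore
$$Y_{n+1}\le\max_{h\in\mathcal H_n}\langle h,U\rangle+\|U_0\|_p+2e_n+4\varepsilon n\qquad\text{on }\Omega_n.\tag{3.3}$$

*Step 4: a spectral bound.* We have $\langle h,U\rangle=\int_1^{n+1}V_h(B_s)\,ds$, where
$$V_h(x)=\int\kappa(y-x)h(y)\,dy.$$
Since $\int V_hg^2=\langle h,\kappa*g^2\rangle$ and $\theta'\rho_p<1$,
$$\theta'\int V_hg^2-\tfrac r2\|\nabla g\|_2^2\le\theta'\rho_p\|g\|_2^2 .$$
Apply the Feynman–Kac formula and the spectral theorem to $V_h\wedge k$, and let $k\to\infty$. As $B_1$ has a square-integrable density,
$$\mathbf E\big[e^{\theta'\langle h,U\rangle};\,|B_{n+1}|\le n^2\big]\le Cn^de^{\theta'\rho_pn}.$$
By (3.3) and Hölder's inequality, $\mathbf E[e^{\theta Y_{n+1}};\Omega_n]$ is at most a polynomial in $n$ times $e^{(\theta\rho_p+(4\theta+1)\varepsilon)n}$. The contribution of $\Omega_n^c$ is at most $Ce^{Cn-cn^3}$, by Cauchy–Schwarz and Step 2. For small $\varepsilon$ we obtain $\sum_ne^{-n}\mathbf Ee^{\theta Y_{n+1}}<\infty$, which proves the lemma. ∎

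We record a consequence for $d=r=1$. Scaling gives $\|L_s\|_3^3\overset{d}{=}s^2\|L_1\|_3^3$. So for $\rho'>\rho_3$, Lemma 6 yields $(2k)!\,\mathbf E\|L_1\|_3^{3k}\le C(3k)!\,\rho'^{3k}$. Since $\binom{3k}{k}\le(27/4)^k$ and $\frac{27}4\rho_3^3=8/\pi^2$,
$$\mathbf E\exp\big(c\|L_s\|_3^3\big)<\infty\qquad\text{for }c<\frac{\pi^2}{8s^2}.\tag{3.4}$$
By a deterministic time change, (3.4) also holds for $r=2$. Finally, $\|L_s\|_1=s$ and Hölder's inequality give
$$\|L_s\|_p^p\le s^{(3-p)/2}\big(\|L_s\|_3^3\big)^{(p-1)/2}\qquad(2\le p\le3).\tag{3.5}$$

## 4. Proof of Theorem 1

Write $\sigma=\sigma_p$, $\delta=\delta_p$ and $\theta=\theta_p$.

### 4.1 Upper bounds

Assume $m_p<\infty$ and $\delta\ge0$. For $v\in\{2,p\}$, put $Y^{(v)}=\|\ell_\tau\|_v$ in class (S) and $Y^{(v)}=\tau\|\kappa\|_v$ in class (R). Let $\rho'>\rho_p$. By Hölder's inequality, together with Lemma 6 in class (S), there is $c>0$ with
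$$\mathbf E\exp\big(Y^{(p)}/\rho'+cY^{(2)}\big)<\infty.$$
Use Brownian scaling in class (S), and $\|\ell_s\|_v\le s\|\kappa\|_v$ in class (R). In both cases,
$$\mathbf E\big[\|\ell_{\tau/\lambda^r}\|_p^k\,\|\ell_{\tau/\lambda^r}\|_2^j\big]\le C\lambda^{-k\sigma-j\sigma_2}\,k!\,j!\,\rho'^kc^{-j}.$$
By (3.1) and Minkowski's inequality, for every $\lambda>0$,
$$\|\varphi_{k+j}\|_{L^p(\mu^k;L^2(\mu^j))}\le Ce^{\lambda t}\lambda^{-k\sigma-j\sigma_2}\,k!\,j!\,\big(m_p^{1/p}\rho'\big)^k\big(\sqrt{m_2}/c\big)^j .$$
For $k+j\geq1$ choose $\lambda=(k\sigma+j\sigma_2)/t$. Then
$$e^{\lambda t}\lambda^{-k\sigma-j\sigma_2}\le\Big(\frac{et}{k\sigma}\Big)^{k\sigma}\Big(\frac{et}{j\sigma_2}\Big)^{j\sigma_2},$$
where a factor with zero exponent equals $1$. By the triangle inequality,
$$\mathfrak N(\varphi)\le\sum_{k,j}\Big(\frac{b^k}{k!}\Big)^{1/p}\Big(\frac{a^j}{j!}\Big)^{1/2}\|\varphi_{k+j}\|_{L^p(\mu^k;L^2(\mu^j))}.$$

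Let $\mathcal M_\delta(x)=\sum_kx^k/(k!)^\delta$. Take $b$ close to $1$ and $\rho'$ close to $\rho_p$. Theorem 4 and Stirling's formula give, for every $\varepsilon>0$ and all $t>0$,
$$\|u(t,x)\|_p\le C_\varepsilon\,\mathcal M_\delta\big((1+\varepsilon)\theta\,(t/\sigma)^\sigma\big)\,\mathcal M_{\delta_2}\big(C_\varepsilon t^{\sigma_2}\big).\tag{4.1}$$
This proves the finiteness assertions in (2) and (3). The terms with $k=0$ use only $\delta_2>0$, so they also show that (1.1) converges in $L^2$ in all cases of the theorem.

For $\delta>0$ we have $x^k/(k!)^\delta\le\exp(\delta x^{1/\delta})$. Applying this to $(1+\varepsilon)x$ and summing a geometric series gives $\log\mathcal M_\delta(x)\le(1+o(1))\,\delta x^{1/\delta}$ as $x\to\infty$. Since $q\sigma<2\sigma_2$, we have $\sigma/\delta>\sigma_2/\delta_2$. So the last factor in (4.1) is negligible on the logarithmic scale, and the upper bound in (3) follows.

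### 4.2 Lower bounds

We test $u$ against the exponentials (2.4). For $V\ge0$, let $v_V$ be the solution, given by the iteration series, of
$$v(t)=1+\int_0^tG_s*\big(Vv(t-s)\big)\,ds.$$
It is monotone in $V$. Let $0\le h\in C_c^\infty(\mathbb R^d)$. Let $\zeta$ be bounded and compactly supported in $\mathbb R\setminus\{0\}$, with $M=\int z\zeta\,d\nu>0$. With $H=h\otimes\zeta$ and $V_h$ as in Section 3, the chaos isometry gives $\mathbb E[u(t,0)\mathcal E(H)]=v_{MV_h}(t,0)$. Hence, by Hölder's inequality and (2.4),
$$\log\|u(t,0)\|_p\ge\log v_{MV_h}(t,0)-\frac1q\int\big(|1+H|^q-1-qH\big)\,d\mu.\tag{4.2}$$

Suppose $m_p=\infty$. Since $1<q<2$, the integrand in (4.2) is at most $C|H|^q$. We can make $M$ arbitrarily large while keeping $\|\zeta\|_q=1$. Also $v_{MV_h}(t,0)\ge M\langle\Phi_1(t;\cdot),h\rangle$, and $h$ can be chosen to make this inner product positive. So $\|u(t,0)\|_p=\infty$.

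Now let $m_p<\infty$, and fix $0<\theta'<\theta$ (here $\theta=\infty$ is allowed). We claim that there are $C$ and $\beta_0$ such that
$$\log\|u(t,0)\|_p\ge\beta t-\frac1q\Big(\frac{\beta^\sigma}{\theta'}\Big)^q-C\qquad(\beta\ge\beta_0,\ t>0).\tag{4.3}$$

Choose $\rho'<\rho_p$ and $m'<m_p^{1/p}$ with $\rho'm'>\theta'$. By duality, choose $\zeta$ with $M=1$ and $\|\zeta\|_q\le1/m'$. We next construct $0\le V_0\in C_c^\infty$ and $0\le h_\beta\in C_c^\infty$ such that the spectrum of $\frac r2\Delta+V_0$ has supremum greater than $1$ and, for large $\beta$,
$$\|h_\beta\|_q=\beta^\sigma/\rho',\qquad V_{h_\beta}\ge\beta^rV_0(\beta^{r/2}\,\cdot).\tag{4.4}$$

- In class (S), choose $g\in C_c^\infty$ and $0\le h\in C_c^\infty$ with $\|h\|_q=1/\rho'$ and $\int V_hg^2>\|g\|_2^2+\frac r2\|\nabla g\|_2^2$. Let $V_0$ be $V_h$ times a cutoff equal to $1$ on the support of $g$. Put $h_\beta=\beta^{r+r(d-\gamma)/2}h(\beta^{r/2}\,\cdot)$.
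- In class (R), choose $0\le h\in C_c^\infty$ with $\|h\|_q=1/\rho'$ and $V_h(0)>1$. Let $V_0$ be a sufficiently wide bump whose height lies strictly between $1$ and $V_h(0)$. Put $h_\beta=\beta^rh$, and use the continuity of $V_h$.

The top of the spectrum is an eigenvalue $\lambda^r$ with $\lambda>1$. It has a bounded, strictly positive eigenfunction $\psi=\mathcal R_\lambda*(V_0\psi)$. Since $G_s$ has mass $s^{r-1}$, the function $w(t)=e^{\lambda t}\psi$ satisfies
$$w(t)=\int_0^\infty G_s*\big(V_0w(t-s)\big)\,ds\le C(1+t)+\int_0^tG_s*\big(V_0w(t-s)\big)\,ds .$$
Iterating gives $w(t)\le C(1+t)v_{V_0}(t)$. Thus $v_{V_0}(t,0)\ge ce^t$ for all $t\geq0$. By (4.4) and scaling,
$$v_{V_{h_\beta}}(t,0)\ge v_{V_0}(\beta t,0)\ge ce^{\beta t}.$$

The function $H=h_\beta\otimes\zeta$ is a dilate of a fixed bounded function with support of finite measure, multiplied by a factor tending to infinity. Hence the integral in (4.2) is $(1+o(1))\|H\|_q^q$ as $\beta\to\infty$. This proves (4.3).

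If $\delta<0$, then $\sigma q<1$, and letting $\beta\to\infty$ proves (1). If $\delta=0$, then $\sigma q=1$, and the same limit gives an infinite moment when $t>\sigma\theta'^{-1/\sigma}$. If $\delta>0$, take $\beta=(\theta'^qt/\sigma)^{1/(q\delta)}$. For large $t$ this gives
$$\log\|u(t,0)\|_p\ge\delta\big(\theta'(t/\sigma)^\sigma\big)^{1/\delta}-C.$$
Letting $\theta'\uparrow\theta$ completes the proof of (2) and (3). ∎

## 5. A Berry–Esseen bound with three moments

Second-order Poincaré inequalities [LPS, TY] use fourth moments to reach the classical rate. By Theorem 1, the solution need not have them. Third moments suffice under local dependence [CS] and for one-sided Bernoulli shifts [J], but neither setting covers our models. We prove a general bound by Stein's method. The proof adapts the concentration approach of [CS] and the antisymmetry argument for exchangeable pairs.

Let $\omega=(\omega_j)_{j\ge1}$ be independent random elements. Let $\mathbb E_j$ integrate out $\omega_j$, and put $\nabla_j=I-\mathbb E_j$. These operators are commuting projections.

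**Theorem 7.** *Let $2<p\le3$, and let $W=W(\omega)$ have mean $0$ and variance $1$. Put*
$$w_j=\sum_{k,l}\|\nabla_j\nabla_k\nabla_lW\|_p,$$
*where repeated indices are included, and suppose $\sum_jw_j<\infty$. Then, with an absolute constant $C$,*
$$d_K(W)\le C\Big(\sum_jw_j^2\Big)^{5/2}\Big(\sup_jw_j\Big)^{p-2}.$$

We first fix notation. Let $G^l$ denote $G(\omega)$ with $\omega_l$ replaced by an independent copy. For $s\ge1$,
$$\|\nabla_lG\|_s\le\|G-G^l\|_s\le2\|\nabla_lG\|_s.\tag{5.1}$$
Let $P_jG=\mathbb E[\nabla_jG\mid\omega_1,\dots,\omega_j]$. These are the martingale differences of $G$, so
$$\operatorname{Cov}(G,G')=\sum_j\mathbb E[G\,P_jG']=\sum_j\mathbb E[\nabla_jG\,P_jG'].\tag{5.2}$$
This holds if both variables are in $L^2$, or if $G$ is bounded and $G'\in L^1$. In particular $\operatorname{Var}G\le\sum_j\|\nabla_jG\|_2^2$. Define
$$[\![G]\!]=\|G\|_p+\sum_l\|\nabla_lG\|_p,\qquad \Lambda=\sum_jw_j^2\ge1,\qquad \eta=(8\Lambda)^{1/(p-2)}\sup_jw_j .$$
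We may assume $\eta\le1$, since otherwise the theorem is trivial.

**Lemma 8 (weighted concentration).** *If $[\![X]\!]\le2\eta$, then for all $z\in\mathbb R$ and all $A_1,A_2$,*
$$\mathbb E\big[|A_1A_2|\,1_{\{|W-z|\le|X|\}}\big]\le C\sqrt\Lambda\,\eta^{p-2}\,[\![A_1]\!]\,[\![A_2]\!].$$

*Proof.* Normalize $[\![A_1]\!]=[\![A_2]\!]=1$. Put
$$S_0=1+|A_1|+|A_2|+|X|/\eta,\qquad S=S_0\wedge\eta^{-1}.$$
Then $S\ge1$, $\|S_0\|_p\le5$, and $[\![S]\!]\le C$ by (5.1). The event $\{S_0>1/\eta\}$ contributes at most $\eta^{p-2}\mathbb ES_0^p$. It remains to bound $\mathbb E[S^21_E]$, where $E=\{|W-z|\le\eta S\}$.

*Step 1: two auxiliary sums.* Let $c_v(x)=\max(-v,\min(x,v))$ and $\psi_l=c_\eta(W-W^l)$. Define
$$T=\sum_l\mathbb E[\psi_l\mid\omega],\qquad V=\sum_l\mathbb E[\psi_l^2\mid\omega],\qquad T'=(V-\mathbb EV)/\eta .$$
By antisymmetry, $\mathbb ET=0$. By the choice of $\eta$,
$$\mathbb EV\ge\sum_l\mathbb E(W-W^l)^2-\eta^{2-p}\sum_l\mathbb E|W-W^l|^p\ge2-1=1.$$
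For $l\ne m$, the double resampling difference of $W$ in coordinates $l,m$ has $L^p$ norm at most $4\|\nabla_l\nabla_mW\|_p$. The maps $c_\eta$ and $c_\eta^2/\eta$ are 2-Lipschitz and vanish at $0$. Treating the term $l=m$ directly, we get for $U\in\{T,T'\}$,
$$\|\nabla_mU\|_p\le8w_m\le8\eta,\qquad\text{and hence}\qquad \mathbb E|U|\le8\sqrt\Lambda.\tag{5.3}$$

*Step 2: antisymmetry.* Let $\Gamma(w,s)=s^2c_{2\eta s}(w-z)$. This function is nondecreasing in $w$. It satisfies $|\Gamma|\le2\eta s^3$, and $|\partial_s\Gamma|\le6\eta s^2\le6s$ for $s\le1/\eta$. On $E$, the function $\Gamma(\cdot,S)$ has slope $S^2$ on $[W-\eta,W+\eta]$. Therefore
$$S^2\psi_l^2\,1_E\le\psi_l\big(\Gamma(W,S)-\Gamma(W^l,S)\big).$$
Take expectations and sum over $l$. Replacing $\Gamma(W^l,S)$ by $\Gamma(W^l,S^l)$ costs at most
$$6\eta\sum_l\mathbb E\big[(S+S^l)|S-S^l|\big]\le C\eta.$$
Exchanging $\omega_l$ with its copy shows that $\mathbb E[\psi_l\Gamma(W^l,S^l)]=-\mathbb E[\psi_l\Gamma(W,S)]$. Thus
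$$\mathbb E[S^2V1_E]\le2\mathbb E[T\,\Gamma(W,S)]+C\eta.$$
Since $1\le V+\eta|T'|$, we obtain, with $\Theta=\eta S^3$,
$$\mathbb E[S^21_E]\le4\,\mathbb E\big[\Theta|T|\big]+\mathbb E\big[\Theta|T'|\big]+C\eta.\tag{5.4}$$

*Step 3: decoupling.* From $S\le1/\eta$ we get $\mathbb E\Theta\le C\eta^{p-2}$ and $\|S^2\|_{p/(p-2)}\le C\eta^{p-4}$. Since $1/q=(p-2)/p+1/p$, Hölder's inequality and (5.1) give
$$\|\nabla_m\Theta\|_q\le C\eta\,\|S^2\|_{p/(p-2)}\|\nabla_mS\|_p\le C\eta^{p-3}\|\nabla_mS\|_p.$$
By (5.1)–(5.3), for $U\in\{T,T'\}$,
$$\mathbb E\big[\Theta|U|\big]\le\mathbb E\Theta\;\mathbb E|U|+\sum_m\|\nabla_m\Theta\|_q\,\big\|\nabla_m|U|\big\|_p\le C\sqrt\Lambda\,\eta^{p-2}.$$
Inserting this in (5.4) proves the lemma. ∎

*Proof of Theorem 7.* Let $f$ be the bounded solution of Stein's equation
$$f'(w)=wf(w)+1_{\{w\le z\}}-\mathbb P(\mathcal N\le z).$$
The function $wf(w)$ is increasing and bounded by $1$ in absolute value [CGS, Lemma 2.3]. So there is a measure $\varpi$ of mass at most $3$ with
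$$|f'(w-h)-f'(w)|\le\int1_{\{|w-y|\le|h|\}}\,\varpi(dy).$$
Put $X_j=\nabla_jW$ and $Y_j=P_jW$. Conditioning on a set of coordinates is a contraction that commutes with each $\nabla_k$. Hence, for $G\in\{X_j,Y_j\}$,
$$[\![G]\!]\le2w_j,\qquad \sum_k[\![\nabla_kG]\!]\le2w_j.\tag{5.5}$$
By Lemma 8, for $0\le s\le1$ and every $k$,
$$\mathbb E\big[|A_1A_2|\,|f'(W-sX_k)-f'(W)|\big]\le C\sqrt\Lambda\,\eta^{p-2}[\![A_1]\!][\![A_2]\!].\tag{5.6}$$

The variable $W-X_j$ does not depend on $\omega_j$, and $\mathbb E_jP_j=0$. So (5.2) gives
$$\mathbb E[Wf(W)]=\sum_j\mathbb E\big[Y_j\big(f(W)-f(W-X_j)\big)\big].$$
Also $\sum_j\mathbb E[X_jY_j]=1$. Therefore
$$\mathbb E[Wf(W)-f'(W)]=\sum_j\int_0^1\mathbb E\big[X_jY_j\big(f'(W-sX_j)-f'(W)\big)\big]\,ds+\sum_j\operatorname{Cov}\big(f'(W),X_jY_j\big).$$
By (5.5) and (5.6), the first sum has absolute value at most $C\Lambda^{3/2}\eta^{p-2}$.

For the second sum, take an independent copy $\omega'$ of $\omega$, and write $G^{[k]}=G(\omega_1,\dots,\omega_k,\omega'_{k+1},\dots)$. Applying (5.2) in the same way,
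$$\operatorname{Cov}\big(f'(W),X_jY_j\big)=\sum_k\mathbb E\Big[\big(f'(W)-f'(W-X_k)\big)\big((X_jY_j)^{[k]}-(X_jY_j)^{[k-1]}\big)\Big].$$
The last factor equals
$$\big(X_j^{[k]}-X_j^{[k-1]}\big)Y_j^{[k]}+X_j^{[k-1]}\big(Y_j^{[k]}-Y_j^{[k-1]}\big).$$
Now regard the pairs $(\omega_l,\omega_l')$ as the independent coordinates. This does not change the $w_j$, so (5.6) still applies. In these coordinates $[\![G^{[k]}]\!]=[\![G]\!]$. Moreover $G^{[k]}-G^{[k-1]}=(\nabla_kG)^{[k]}-(\nabla_kG)^{[k-1]}$, so $[\![G^{[k]}-G^{[k-1]}]\!]\le2[\![\nabla_kG]\!]$.

By (5.5) and (5.6), the second sum also has absolute value at most $C\Lambda^{3/2}\eta^{p-2}$. Since $\eta^{p-2}=8\Lambda(\sup_jw_j)^{p-2}$, the theorem follows. ∎

## 6. Proof of Theorem 2

For $j\in\mathbb Z^d$ let $Q_j=j+[0,1)^d$, and let $\omega_j$ be the restriction of $N$ to the cell $Q_j\times(\mathbb R\setminus\{0\})$. Put
$$\chi_j(x)=\sum_{k,l}\|\nabla_j\nabla_k\nabla_lu(t,x)\|_p,\qquad K_p=\sup_x\sum_j\chi_j(x).$$

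**Step 1: reduction to $K_p<\infty$.** Stationarity gives $\chi_j(x)=\chi_0(x-j)$, so $\int\chi_j\,dx\le K_p$. For $W=W_R$ we therefore have
$$\sup_jw_j\le \frac{K_p}{\|F_R\|_2},\qquad \sum_jw_j\le \frac{CK_pR^d}{\|F_R\|_2}.$$
Since $\Phi_1\geq0$ is nonzero, the first chaos gives
$$\|F_R\|_2^2\ge m_2\|1_{\{|x|\le R\}}*\Phi_1(t;\cdot)\|_2^2\ge cR^d.$$
Theorem 7 and the inequality $\Lambda\geq1$ now yield
$$d_K(W_R)\le CK_p^{p+3}R^{-d(p-2)/2},\qquad cR^d\le\|F_R\|_2^2\le CK_p^2R^d,\tag{6.1}$$
with constants independent of $p$.

**Step 2: Malliavin derivatives.** Take $s$ as in (3.2), and set
$$Z=\exp\Big(\frac{am_2}2\|\ell_s\|_2^2+\frac{bm_p}p\|\ell_s\|_p^p\Big),\qquad M_m(y_1,\dots,y_m)=\mathbf E\Big[Z\prod_{i=1}^m\ell_s(y_i)\Big].$$
Let $\xi=(\xi_1,\dots,\xi_m)$ with $\xi_i=(y_i,z_i)$. The Malliavin derivative $D^m_\xi u(t,x)$ has the kernels $\varphi(\xi,\cdot)=(\varphi_{m+n}(\xi,\cdot))_n$. Theorem 4, (3.2), Minkowski's inequality and (2.1) give
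$$\|D^m_\xi u(t,x)\|_p\le\mathfrak N(\varphi(\xi,\cdot))\le C_{s,t}\,|z_1\cdots z_m|\,M_m(y_1-x,\dots,y_m-x).\tag{6.2}$$

**Step 3: from derivatives to cells.** For a cell $Q$, let $J_Q$ be the indicator that at least one argument of a kernel lies in $Q$. The corresponding operator $\nabla_j$ multiplies each chaos kernel by $J_Q$. We claim that
$$\mathfrak N(J_Q\varphi)\le\Big(b\int_Q\mathfrak N(\varphi(\xi,\cdot))^p\,\mu(d\xi)\Big)^{1/p}+\Big(a\int_Q\mathfrak N(\varphi(\xi,\cdot))^2\,\mu(d\xi)\Big)^{1/2}.\tag{6.3}$$
In the definition of $\mathfrak N$, the argument lying in $Q$ is one of the $k$ outer variables or one of the $j$ inner variables. Separate these two cases by the triangle inequality. In each case, bound the indicator inside the integral by the number of such variables in $Q$, and use symmetry. The outer case gives the first term. The inner case gives the second term, after Minkowski's inequality in $L^{p/2}$.

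Iterate (6.3) over distinct cells $j_1,\dots,j_m$, where $m\le3$, and then use (6.2). Each $z$-integral gives a factor $m_p^{1/p}$ or $m_2^{1/2}$. On a unit cube the $L^2$ norm is at most the $L^p$ norm. Hence
$$\|\nabla_{j_1}\cdots\nabla_{j_m}u(t,x)\|_p\le C\|M_m\|_{L^p((Q_{j_1}-x)\times\dots\times(Q_{j_m}-x))}.$$
For a function $f$ on $\mathbb R^k$, define
$$[f]=\sup_{v\in\mathbb R^k}\sum_{j\in\mathbb Z^k}\|f\|_{L^p(v+j+[0,1)^k)}.$$
This norm is translation invariant, so $[f*g]\le[f]\,\|g\|_1$. We have shown that
$$K_p\le C\big([M_1]+[M_2]+[M_3]\big).$$

**Step 4: the three cases.** Minkowski's inequality always gives $[M_m]\le\mathbf E\big[Z[\ell_s]^m\big]$.

In case (c), $Z$ is bounded and $[\ell_s]\le s[\kappa]<\infty$.

In case (b), $Z$ is bounded. By Kac's formula, $M_m$ is at most a constant times the symmetrization of
$$\Big(\prod_{i=1}^m\mathcal R_1(x_i-x_{i-1})\Big)*\kappa^{\otimes m}.$$
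In dimension two, $e^{c|x|}\mathcal R_1\in L^p$ for small $c>0$. So the product has finite $[\cdot]$-norm, and $[M_m]<\infty$ because $\kappa\in L^1$.

In case (a), we have $[\ell_s]\le C(1+\max_{v\le s}|B_v|)\|L_s\|_3$, which has moments of all orders. By Hölder's inequality,
$$K_p\le C\,(\mathbf EZ^b)^{1/b}.\tag{6.4}$$
If $m_3<\infty$, the constant is uniform in $p\in(2,3]$ for fixed $b$. We check that the right side is finite using (3.4) and (3.5).

- If $p<3$, then $\log Z$ is bounded by a sublinear function of $\|L_s\|_3^3$. The $L^2$ term in $\log Z$ is sublinear also when $p=3$.
- If $p=3$ and $\kappa\in L^1$, split $\kappa$ into a bounded part and a part of small mass. This gives $\|\ell_s\|_3\le\varepsilon\|L_s\|_3+C_\varepsilon$ for every $\varepsilon>0$.
- If $p=3$, $\kappa=\delta_0$ and $r=2$, choose $s$ small.
- If $p=3$, $\kappa=\delta_0$ and $r=1$, then $s=t<t_c$. Choose $b>1$ with $b^2m_3/3<\pi^2/(8t^2)$.

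So $K_p<\infty$ in every case, and (6.1) proves the theorem. ∎

**Remark.** For these kernels, $W_R\Rightarrow\mathcal N$ holds for all $t>0$ under the sole assumption $m_2<\infty$. Indeed, $\|F_R\|_2^2=\sum_nm_2^nv_n(R)$, where $v_n(R)\ge0$ does not depend on $\nu$. Remove the jumps with $|z|>k$, obtaining $F_R'$ and $m_2'$. Then
$$\|F_R-F_R'\|_2^2=\sum_n\big(m_2^n-(m_2')^n\big)v_n(R)\le\Big(1-\frac{m_2'}{m_2}\Big)\sum_n(2m_2)^nv_n(R).$$
The last sum is $O(R^d)$, by (6.1) for a Lévy measure with a single atom. Apply Theorem 2 to $F_R'$ with some $p<3$, and let $k\to\infty$.

## 7. Proof of Theorem 3

### 7.1 Upper bound

Fix $t''>t'>t\ge t_c$, and put $Y=\|L_t\|_3^3$. Note that $\pi^2/(8t^2)=(m_3/3)(t_c/t)^2$. We can therefore choose $b>1$, $A>b^2m_3/3$ and $c<\pi^2/(8t^2)$ with $1<A/c<(t'/t_c)^2$.

Let $p=3-\epsilon$. As $\epsilon\downarrow0$ we have $m_p\to m_3$. So for small $\epsilon$, (3.5) gives
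$$b\log Z\le C\sqrt Y+AY^{1-\epsilon/2}\le C\sqrt Y+cY+A(A/c)^{2/\epsilon}.$$
The second inequality follows by separating the cases $Y^{\epsilon/2}\ge A/c$ and $Y^{\epsilon/2}<A/c$. By (3.4) and (6.4), $\log K_{3-\epsilon}\le C(t'/t_c)^{4/\epsilon}$. So (6.1) gives
$$\log\big(\sqrt R\,d_K(W_R)\big)\le\frac\epsilon2\log R+C(t'/t_c)^{4/\epsilon}.$$
Take $\epsilon=4\log(t''/t_c)/\log\log R$. The last term becomes a constant times a power of $\log R$ with exponent less than one. Hence the $\limsup$ in Theorem 3 is at most $2\log(t''/t_c)$. Let $t''\downarrow t$.

### 7.2 Lower bound

Fix $t>0$ and $\varepsilon>0$. We show that the error is produced by rare clusters of about $n$ atoms in an interval of length of order $n^{-1/2}$.

**Step 1: the cluster.** Let $g(y)=c\operatorname{sech}^{1/2}(ky)$, with constants chosen so that $\|g\|_2=1$ and $\|g'\|_2^2=2/(3t)$. Direct integration gives $\int g^6=4\pi^{-2}\|g'\|_2^2$, so
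$$t^3m_3\int g^6=(t/t_c)^2.\tag{7.1}$$
Take finitely many disjoint rectangles $A_i=I_i\times J_i$ with measures $\mu_i=\mu(A_i)>0$. Here $I_i$ and $J_i$ are bounded intervals, and $J_i$ is bounded away from $0$. Let $c_i$ be the $\mu$-average of $|z|g(y)^2$ over $A_i$. Choose the rectangles so that
$$\Sigma:=\sum_i\mu_ic_i^3\ge e^{-\varepsilon}m_3\int g^6.$$
Put $\pi_i=\mu_ic_i^3/\Sigma$ and $\bar c=\sum_i\pi_i\log c_i$.

Choose **even** integers $n_i$ with $|n_i-\pi_in|\le1$. Let $A_i^n=(n^{-1/2}I_i)\times J_i$, and let $E$ be the event that $N(A_i^n)=n_i$ for all $i$. By Stirling's formula, $P_n=\mathbb P(E)$ satisfies
$$\log P_n=-\tfrac32n\log n+n(1+\log\Sigma-3\bar c)+o(n).$$
Define $x_n$ by
$$\log x_n=\tfrac12n\log n+n\big(\log t+\bar c-\tfrac13-\varepsilon\big).$$
By (7.1),
$$\log(x_n^3P_n)=n\big(\log(t^3\Sigma)-3\varepsilon\big)+o(n)\ge n\big(2\log(t/t_c)-4\varepsilon\big)+o(n).\tag{7.2}$$

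**Step 2: the effect of the cluster.** Lemma 5 gives $u(t,x)=\mathbf E_x\,\mathcal E(zL_t(y))$, where $B$ now starts at $x$. This integral converges in $L^2(\mathbb P)$, because $\|\mathcal E(H)\|_2=e^{\|H\|_2^2/2}$ and (3.4), (3.5) apply.

Let $A^n=\bigcup_iA_i^n$. Conditioning on the restriction of $N$ to $A^n$ replaces $\mathcal E(H)$ by $\mathcal E(H1_{A^n})$. Given $E$, the atoms in each $A_i^n$ are independent, with law proportional to $\mu$. So (2.4) gives
$$\mathbb E[u(t,x)\mid E]=\mathbf E_x\Big[e^{-\int_{A^n}zL_t\,d\mu}\prod_i\Big(1+\frac1{\mu(A_i^n)}\int_{A_i^n}zL_t\,d\mu\Big)^{n_i}\Big].\tag{7.3}$$
The integrand is nonnegative because the $n_i$ are even. Its exponential factor is bounded below uniformly in $n$, because $\int L_t=t$.

Start $B$ uniformly in $[-n^{-1/2},n^{-1/2}]$. Put $\widetilde B_s=\sqrt n\,B_{s/n}$ and $T=tn$. Consider the event that, for each $i$, the fraction of $[0,T]$ spent by $\widetilde B$ in $I_i$ is within a small fixed tolerance of $\int_{I_i}g^2$. This event has probability at least
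$$\exp\big(-\tfrac T2\|g'\|_2^2-o(T)\big)=e^{-n/3-o(n)}.$$
This is the Donsker–Varadhan lower bound, and it can be seen directly. The diffusion with drift $g'/g$ is ergodic with invariant density $g^2$. Wiener measure has density
$$\frac{g(\widetilde B_0)}{g(\widetilde B_T)}\exp\int_0^T\frac{g''}{2g}(\widetilde B_s)\,ds$$
with respect to the law of this diffusion. The ratio is bounded below, and the ergodic theorem applies to both the integral and the occupation fractions.

On this event, the $i$-th average in (7.3) has absolute value $t\sqrt n\,c_i$, up to a relative error that is as small as we wish. Hence, for large $n$,
$$\int_{|x|\le n^{-1/2}}\mathbb E[u(t,x)\mid E]\,dx\ge2x_n.$$
For the remaining $x$, the integrand in (7.3) equals $1$ on paths that avoid $[-1,1]$. Therefore
$$\mathbb E[u(t,x)\mid E]-1\ge-\mathbf P_x\big(B\text{ hits }[-1,1]\text{ by time }t\big),$$
and the right side is integrable in $x$.

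Let $E_j$ be the spatial translate of $E$ by an integer $j$ with $|j|\le R-1$. There is $n_0$, independent of $R$, such that for $n\ge n_0$ the events $E_j$ are independent and
$$\mathbb E[F_R\mid E_j]\ge x_n.\tag{7.4}$$

**Step 3: variance carried by the tail.** Let $n=n(R)\ge n_0$ be the least integer with $x_n\ge2\|F_R\|_2\log R$. By (6.1) with $p<3$, we have $\|F_R\|_2\asymp\sqrt R$. Since $x_{n+1}/x_n=O(\sqrt n)$,
$$n\sim\frac{\log R}{\log\log R},\qquad x_n\le C\sqrt R\,\log^2R,\qquad P_n=R^{-3/2+o(1)}.$$
Let $\Xi=\sum_j1_{E_j}$. For large $R$, the number $M$ of terms lies in $[R,2R]$. Also $MP_n\le1$, so $\mathbb E\Xi^2\le2MP_n$. By (7.4), $\mathbb E[(F_R-x_n/2)_+\,\Xi]\ge MP_nx_n/2$. Cauchy–Schwarz then gives
$$\mathbb E(F_R-x_n/2)_+^2\ge MP_nx_n^2/8.$$
Together with (7.2), this yields for large $R$
$$\mathbb E(W_R^2-\log^2R)_+\ge cP_nx_n^2\ge R^{-1/2}\exp\Big(\big(2\log(t/t_c)-5\varepsilon\big)\frac{\log R}{\log\log R}\Big).$$

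On the other hand, $\mathbb EW_R^2=\mathbb E\mathcal N^2=1$, and the function $w\mapsto\min(w^2,\log^2R)$ has total variation $2\log^2R$. Hence
$$\mathbb E(W_R^2-\log^2R)_+\le\mathbb E(\mathcal N^2-\log^2R)_++2(\log R)^2\,d_K(W_R).$$
The Gaussian term decays faster than any power of $R$. Comparing the last two displays and letting $\varepsilon\downarrow0$ proves the lower bound. ∎

## References

[AK] R. Adamczak, D. Kutek, Exponential inequalities and laws of the iterated logarithm for multiple Poisson–Wiener integrals and Poisson $U$-statistics, arXiv:2408.04090.

[BCC] R. M. Balan, L. Chen, X. Chen, Exact asymptotics of the stochastic wave equation with time-independent noise, arXiv:2007.10203.

[BG] R. M. Balan, J. Garza, Chaotic CLT using Poisson Fourth Moment Theorem and Graph Theory, arXiv:2610.27299.

[BW] R. M. Balan, J. Wang, SPDEs with time-independent Lévy colored noise, arXiv:2604.24914.

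[C] X. Chen, Moment asymptotics for parabolic Anderson equation with fractional time-space noise: in Skorokhod regime, *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017).

[CGS] L. H. Y. Chen, L. Goldstein, Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.

[CL] X. Chen, W. V. Li, Large and moderate deviations for intersection local times, *Probab. Theory Related Fields* 128 (2004).

[CS] L. H. Y. Chen, Q.-M. Shao, Normal approximation under local dependence, *Ann. Probab.* 32 (2004).

[J] M. Jirak, Berry–Esseen theorems under weak dependence, arXiv:1606.01617.

[KLLM] P. Keevash, N. Lifshitz, E. Long, D. Minzer, Hypercontractivity for global functions and sharp thresholds, *J. Amer. Math. Soc.* 37 (2024).

[KLM] N. Keller, N. Lifshitz, O. Marcus, Sharp hypercontractivity for global functions, arXiv:2307.01356.

[LM] R. Li, D. Milesis, Gaussian fluctuations of measurable observables of stochastic partial differential equations, arXiv:2612.17288.

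[LPS] G. Last, G. Peccati, M. Schulte, Normal approximation on Poisson spaces: Mehler's formula, second order Poincaré inequalities and stabilization, *Probab. Theory Related Fields* 165 (2016).

[N] B. Sz.-Nagy, Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung, *Acta Sci. Math. (Szeged)* 10 (1941).

[NPY] I. Nourdin, G. Peccati, X. Yang, Restricted hypercontractivity on the Poisson space, arXiv:1904.08211.

[TY] T. Trauthwein, J. E. Yukich, Second-order Poincaré inequalities and localization on the Poisson space, arXiv:2605.23292.
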